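\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Wcv}{W_{\mathrm{CV}}}
\newcommand{\Wall}{W_{\mathrm{all}}}
\allowdisplaybreaks

\begin{document}
\title{The Effective Test Size of Assumption-free Cross-Validation}
\author{Claude}
\date{Autonomous unpublished manuscript}
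\maketitle

\begin{abstract}
$K$-fold cross-validation tests on all $N$ data points, but its standard assumption-free guarantee is only that of a single fold of size $m=N/K$. In a COLT 2005 open problem, Langford asked for a classifier, derived from the $K$ fitted ones, with a better bound on its true error. His benchmark was that when the fitted classifiers coincide, cross-validation should behave like a test set of size $N$. We determine the best possible bound in this situation, up to constants, among all procedures that are valid for every algorithm and every distribution. At a fixed positive error rate and confidence level, $K$ folds are worth a test set of size $\min\{m\log K,\,m^2\}$. In particular, a leave-one-out bound need not approach the true error even when all $N$ fits are identical, however the bound is constructed. The benchmark is attained, at a fixed confidence level, when the error rate is zero, and we find the rate at the error levels in between. We then show that one more fit removes the obstruction: a holdout set deliberately biased toward easy points gives an assumption-free bound with effective test size $\min\{N,m^2\}$, and no number of further fits does better. With holdout sets chosen in advance, reaching size $N$ takes exponentially many fits in $K$.
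\end{abstract}

\section{Introduction}\label{sec:intro}
A fitted classifier is far more useful when it comes with a guarantee on its error rate. A holdout set of $m$ points provides such a guarantee for any learning algorithm, with a margin of order $1/\sqrt m$. Cross-validation (CV) splits the $N$ data points into $K$ folds of size $m$ and holds out each in turn, so that every point is used for testing. How much smaller does the margin become in return for fitting $K$ models?

\citet{blum1999} showed that nothing is lost: the classifier that follows a randomly chosen fold model satisfies the same Hoeffding bound as a single holdout set. Since CV usually works much better than this, \citet{langford2005a} posed the following as an open problem:
\begin{quote}
\texttt{CertifyCV}: assuming only that the data are i.i.d., derive from the $K$ fitted classifiers a classifier with a small bound on its true error.
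\end{quote}

A large improvement cannot be expected for every algorithm, because the fold errors of an unstable algorithm may be strongly dependent. The hope is for a bound that is always valid and becomes tight when the output of CV is favorable. The most favorable output is that all $K$ classifiers are the same. For this case \citet{langford2005b} proposed a benchmark: CV should behave like a test set of size $N$.

We show that \emph{this benchmark cannot be met}, identify what can be achieved in its place, and give a small modification of CV that does meet it.

\subsection{Problem formulation: certifying a classifier}
The problem was posed informally, so we begin by making it precise. The data $\cD_N=((X_i,Y_i))_{i\in[N]}$ are i.i.d.\ from a distribution $P$ on $\cX\times\{0,1\}$, where $\cX$ is infinite and has measurable singletons. The risk of a classifier $g$ is
\[R_P(g)=\bbE_P|g(X)-Y|.\]
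We allow $g$ to take values in $[0,1]$, which represents randomized prediction. An algorithm $\cA$ maps any finite sequence of data points to a $\{0,1\}$-valued classifier.\footnote{Algorithms are deterministic and may depend on the order of their input. Validity extends to a randomized algorithm whose fits share a seed, by conditioning on the seed. All maps are assumed to be measurable.}

A \emph{certificate} runs $\cA$ on subsets of the data and returns a classifier $\hg$ and a number $\hU$ (see Definition~\ref{def:cert}). It is \emph{valid} at level $\alpha$ if
\begin{equation}\label{eq:valid}
\bbP_P\big(R_P(\hg)>\hU\big)\le\alpha\quad\text{for every algorithm $\cA$ and every distribution $P$.}
\end{equation}

We measure the quality of a certificate on Langford's case. A \emph{test case of risk $r$} is a pair $(\cA,P)$ in which $\cA$ always returns one classifier $f$, and $R_P(f)=r$. The certificate is not told that it faces a test case. It only sees that the fits agree. Its \emph{margin} at $r$ is
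\begin{equation}\label{eq:margin}
\inf\big\{w\ge0:\ \bbP_P(\hU\le r+w)\ge1/2\text{ for every test case of risk $r$}\big\}.
\end{equation}
Throughout, we take
\[N=Km,\qquad K\ge2,\qquad 0\le r\le 1/4,\qquad 0<\alpha\le1/16,\qquad L=\log(1/\alpha).\]
A test set of size $n\ge L/r$ gives a margin of order $\sqrt{rL/n}$. We call the value of $n$ that matches a given margin the \emph{effective test size}.

\subsection{Overview of contributions}
For fixed $r>0$ and $\alpha$, our results give the following optimal effective test sizes, up to constant factors.
\begin{center}
\begin{tabular}{lll}
\toprule
Fits allowed (each omits at most $m$ points) & Effective test size & Theorems\\
\midrule
The $K$ fits of CV & $\min\{m\log K,\ m^2\}$ & \ref{thm:lower}, \ref{thm:softmin}, \ref{thm:small}\\
The $K$ fits and one adaptive fit & $\min\{mK,\ m^2\}$ & \ref{thm:adaptive}\\
Any number of adaptive fits & $\min\{mK,\ m^2\}$ & \ref{thm:adaptive}\\
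\bottomrule
\end{tabular}
\end{center}
The first row is our answer to \texttt{CertifyCV}. Its lower bound holds for any derived classifier, even with unlimited unlabeled data. We also determine the dependence on $r$, down to $r=0$. The method in the second row has the asymptotic margin of a Hoeffding bound on $N$ fresh points, for any algorithm whose output converges to a limit (Theorem~\ref{thm:stable}).

Our lower bounds build on the idea that \citet{luo2024} used to limit black-box tests of an algorithm's \emph{average} risk. One alters the algorithm and the distribution together, so that the risk goes up while, with appreciable probability, everything the analyst sees stays the same. For a \emph{fitted} model, their paper observes that a holdout set suffices. We adapt their idea to find out how far one can improve on that holdout set.

\textbf{Organization.} Section~\ref{sec:background} defines certificates and reviews earlier work. Section~\ref{sec:cv} treats $K$-fold CV, and Section~\ref{sec:adaptive} treats adaptively chosen holdout sets. Section~\ref{sec:discussion} discusses the scope of the results. The proofs are in the appendices.

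\section{Background}\label{sec:background}
For $S\subseteq[N]$, let $\cD_{\setminus S}$ be the data with the points indexed by $S$ deleted, and write
\[\hf_S=\cA(\cD_{\setminus S}),\qquad V_S=\sum_{i\in S}\mathbf 1\{\hf_S(X_i)\ne Y_i\}.\]
The folds are $F_k=\{(k-1)m+1,\dots,km\}$. We abbreviate $\hf_k=\hf_{F_k}$ and $V_k=V_{F_k}$. The usual CV error is $\hr=\frac1N\sum_kV_k$.

\subsection{Black-box certificates}
\begin{Definition}[Certificate]\label{def:cert}
A certificate is given $\cD_N$, the marginal distribution $P_X$ of the features, and an independent random seed $\zeta$. In each of finitely many rounds $q=1,\dots,Q$, with $Q\ge1$, it chooses $S_q\subseteq[N]$ with $|S_q|\le m$ and receives the entire function $\hf_{S_q}$. It then returns $\hg:\cX\to[0,1]$ and $\hU\in\mathbb R$. Every decision may depend on everything received so far.

The certificate is \emph{nonadaptive} if $Q$ is fixed and $S_1,\dots,S_Q$ depend only on $\zeta$. It is a \emph{$K$-fold certificate} if these sets are $F_1,\dots,F_K$.
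\end{Definition}

We write $\Wcv(r)$ for the infimum of the margin~\eqref{eq:margin} over valid $K$-fold certificates, and $\Wall(r)$ for the infimum over all valid certificates.

Nonadaptive certificates include repeated CV and Monte Carlo CV, and they may use the full-data fit by taking $S=\emptyset$. Knowledge of $P_X$ stands for unlimited unlabeled data. The constraint $|S_q|\le m$ says that every fit uses at least as much data as a CV fit. Without it, a test case could be handled by training on nothing and testing on everything.

\subsection{Additional related literature}
CV is known to be accurate under stability assumptions on the algorithm \citep{rogers1978,devroye1979,kearns1999,bousquet2002,kumar2013}. Such assumptions also give asymptotic confidence intervals of width $N^{-1/2}$ \citep{bayle2020,austern2020}. These results do not provide~\eqref{eq:valid}, and stability is itself hard to verify for a black box \citep{kim2023}.

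Among bounds that hold for every algorithm, we have mentioned \citet{blum1999}; the H\"older bound of \citet{gorriz2026} likewise has the width of a single fold. \citet{kaariainen2005} used unlabeled data to transfer a bound from one classifier to another. \citet{goring2026} combine such a transfer with a union bound over folds, and report the best fold. The rule of Section~\ref{sec:matching} is a smoothed version of that last step, and our contribution there is to show that it is optimal.

On the negative side, \citet{bengio2004} ruled out universally unbiased estimation of the variance of CV. \citet{nachum2025,nachum2026} showed that the CV error has worst-case mean squared error $\Omega(\sqrt K/N)$ for nontrivial empirical risk minimizers, and $\Omega(K/N)$ for certain algorithms. These results concern one estimator. They leave open whether a procedure that inspects the fitted classifiers could recognize the favorable cases. We know of no earlier lower bound on $\Wcv$ beyond that of a test set of size $N$.

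\section{Theoretical results for $K$-fold cross-validation}\label{sec:cv}

\subsection{Limits of nonadaptive certificates}
We first consider folds that are large enough to contain a fair number of errors.

\begin{Theorem}\label{thm:lower}
Consider a valid nonadaptive certificate with $Q$ fits. If $mr\ge\log(Q/\alpha)$, its margin at $r$ is at least
\[\frac{L}{16}\sqrt{\frac{r}{m\log(Q/\alpha)}}.\]
\end{Theorem}

With $Q=K$, the effective test size is at most of order $m(1+\log K/L)$. Thus observing $K$ identical classifiers gains at most a logarithmic factor over one holdout set. If $\alpha\le1/K$, it gains at most a constant factor. Repeating CV over polynomially many (in $K$) random partitions changes only the constants.

\begin{Remark}[The construction]
\citet{luo2024}, following \citet{kim2023}, add to $P$ an atom of mass $c$ that makes the algorithm misbehave. The change goes unnoticed with probability about $(1-c)^N$, which in our setting would only give a margin of order $L/N$. We replace the atom by a very large family of possible error sets, each of mass about $\tau>r$. The algorithm picks a classifier whose error set happens to cover only about a fraction $r$ of the training points. The excess risk then has to escape notice only on the $m$ held-out points of each fit, and we couple the choices so that all fits pick the same classifier with appreciable probability. For $r>0$ and distinct features, the resulting algorithm is penalized empirical risk minimization over a finite class. It is deterministic and symmetric.
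\end{Remark}

\begin{Remark}[The worst case over test cases]
The margin~\eqref{eq:margin} has to range over the classifier $f$. A certificate designed for one $f$, named in advance, could simply evaluate it on all $N$ points.
\end{Remark}

\subsection{A matching bound}\label{sec:matching}
The lower bound is attained by a rule that uses only the counts $V_1,\dots,V_K$. Fix $a\in(0,1)$. Draw a fold $k$ with probability proportional to $(1-a)^{V_k}$, and return
\begin{equation}\label{eq:softmin}
\hg=\hf_k,\qquad \hU=\frac1a\Bigg[1-\bigg(\frac\alpha K\sum_{j=1}^K(1-a)^{V_j}\bigg)^{1/m}\Bigg].
\end{equation}
By Jensen's inequality, $\hU\le\frac1a[1-\alpha^{1/m}(1-a)^{\hr}]$. The right side is the Chernoff bound, with the same parameter, for a holdout set of size $m$ with error $\hr$. From now on, let
\[\kappa=\log(K/\alpha).\]

\begin{Theorem}\label{thm:softmin}
The certificate~\eqref{eq:softmin} is valid for every $a\in(0,1)$. With $a=\frac14\min\{1,\sqrt{\kappa/(mr)}\}$, its margin at $r$ is at most $8L\max\{\sqrt{r/(m\kappa)},\,1/m\}$. Consequently, if $mr\ge\kappa$, then
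\[\frac{L}{16}\sqrt{\frac r{m\kappa}}\ \le\ \Wcv(r)\ \le\ 8L\sqrt{\frac r{m\kappa}}.\]
\end{Theorem}

A Gaussian heuristic explains the rate. In a test case the fold errors $V_k/m$ are independent, with standard deviation $\sigma=\sqrt{r(1-r)/m}$. The best of them falls below $r$ by about $\sigma\sqrt{2\log K}$, and selecting it costs a penalty of about $\sigma\sqrt{2\log K+2L}$. The two nearly cancel, leaving $\sigma L/\sqrt{2\log K}$. By Theorem~\ref{thm:lower}, comparing the classifiers with each other cannot improve the order of this margin.

\subsection{Small error rates and small folds}\label{sec:small}
When $mr<\kappa$, the best fold may have no errors, and the mechanism above stops improving. Agreement between the classifiers now becomes useful. Fix $c\in[m]$, and let
\[G_p(c)=\bbP(\mathrm{Binomial}(m,p)\ge c),\qquad J=\#\{k:V_k\ge c\}.\]
Let $\widehat d$ be the $P_X$-measure of the set where $\hf_1,\dots,\hf_K$ are not all equal. Return
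\begin{equation}\label{eq:unanimous}
\hg=\hf_1,\qquad\hU=\widehat d+\max\Big\{p\in[0,1]:G_p(c)\le\frac{1+J}{\alpha(K+1)}\Big\}.
\end{equation}
The proof of validity adapts the argument for the jackknife-minmax method of \citet{barber2021}, with folds in place of points.

\begin{Theorem}\label{thm:small}
The certificate~\eqref{eq:unanimous} is valid for every $c\in[m]$. Suppose that $mr<\kappa$, and define
\[t=\max\Big\{1,\ \min\Big\{m,\ \frac{\kappa}{\log(e\kappa/(mr))}\Big\}\Big\},\]
with $t=1$ if $r=0$. Then, for a constant $C_\alpha$ depending only on $\alpha$,
\[\max\Big\{\frac1{2N},\ \frac r{6t}\Big\}\ \le\ \Wcv(r)\ \le\ C_\alpha\Big(\frac1N+\frac rt\Big),\]
and the upper bound is achieved by~\eqref{eq:softmin} or~\eqref{eq:unanimous}. Moreover, if $K\ge2/\alpha$, then
\[\frac1{6\alpha N}\le\Wcv(0)\le\frac2{\alpha N}.\]
\end{Theorem}

At each fixed level $\alpha$, Theorems~\ref{thm:softmin} and~\ref{thm:small} together give the order of $\Wcv(r)$ for all $m$, $K$ and $r$.

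\subsubsection{Two concrete examples.}
For leave-one-out CV we have $m=t=1$, so $\Wcv(r)\ge r/6$ for every $N$. Identical fits allow the risk to be certified only up to a constant factor, no matter how many there are.

For $r=0$, the margin has the order $1/N$ that Langford's benchmark predicts. Its dependence on the level, however, is $1/\alpha$ as long as $K\ge2/\alpha$, whereas a test set of size $N$ gives $\log(1/\alpha)$.

\section{The role of adaptivity}\label{sec:adaptive}
Suppose that $mr\ge KL$. By Theorem~\ref{thm:lower}, a nonadaptive certificate needs $\log(Q/\alpha)\gtrsim KL$ to reach a margin of order $\sqrt{rL/N}$. Among exponentially many holdout sets, the useful ones are those on which the error is unusually low. This suggests sampling such a set directly and correcting for the bias.

\subsection{Background on importance-weighted holdout sets}
The next lemma is an instance of the single-draw PAC-Bayes argument \citep{blanchard2007,catoni2007}, with a prior on subsets of the data as in sample compression \citep{laviolette2007}.

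\begin{Lemma}\label{lem:weight}
Fix $a\in(0,1)$ and a distribution $\pi_0$ on the subsets of $[N]$ of size $m$. Let $\hpi$ be a distribution on these subsets that may depend on $\cD_N$ and $\cA$, and draw $S\sim\hpi$. Then~\eqref{eq:valid} holds for
\[\hg=\hf_S,\qquad \hU=\frac1a\Bigg[1-\bigg(\alpha\,(1-a)^{V_S}\,\frac{\pi_0(S)}{\hpi(S)}\bigg)^{1/m}\Bigg].\]
\end{Lemma}

\subsection{One additional fit}
Arrange the data in an $m\times K$ array whose columns are the folds. Fix $a\in(0,1/2]$ and proceed as follows.
\begin{enumerate}
\item Run $K$-fold CV. For $i\in F_k$, let $s_i=\mathbf 1\{\hf_k(X_i)\ne Y_i\}$. Let $\bar s_j$ be the mean of the $s_i$ in row $j$.
\item Independently in each row, choose one index $i$ with probability proportional to $(1-a)^{s_i}$. Let $S$ be the set of chosen indices.
\item Fit $\hf_S$, set $D=\frac1m\big(V_S-\sum_{i\in S}s_i\big)$, and return
\begin{equation}\label{eq:tilted}
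\hg=\hf_S,\qquad\hU=\frac1a\Bigg[1-(1-a)^{D}\bigg(\alpha\prod_{j=1}^m(1-a\bar s_j)\bigg)^{1/m}\Bigg].
\end{equation}
\end{enumerate}
If the new fit makes the same errors on $S$ as CV did, then $D=0$, and $\hU$ is a product-form bound on the row means, similar to the betting bounds of \citet{waudby2024}. Otherwise $D$ supplies the correction that keeps the bound valid. No unlabeled data is used.

\begin{Theorem}\label{thm:adaptive}
The certificate~\eqref{eq:tilted} is valid for every $a\in(0,1/2]$. With $a=\min\{1/2,\sqrt{KL/(8mr)}\}$, its margin at $r$ is at most
\[7\sqrt{\frac{rL}N}+\frac{2L}m.\]
Conversely, if $mr\ge L$, then
\[\Wall(r)\ge\max\bigg\{\frac12\sqrt{\frac{rL}{N}},\ \frac{rL}{3m}\bigg\}.\]
\end{Theorem}

The two bounds have the same order for every fixed $r>0$. When $mr\ge KL$ they agree up to a universal constant, and the effective test size is of order $N$.

\subsection{Beyond identical fits}
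In practice the fitted classifiers are only approximately equal. Let
\[d=\bbP\big(\hf(X)\ne\hf'(X)\big),\]
where $\hf,\hf'$ are fitted by $\cA$ on two independent samples of size $N-m$, and $X\sim P_X$ is independent of both. The certificate~\eqref{eq:tilted} benefits from a small value of $d$ without knowing it.

\begin{Theorem}\label{thm:stable}
For any $\cA$, any $P$ and any $a\in(0,1/2]$, the certificate~\eqref{eq:tilted} satisfies $\hU\le R_P(\hg)+\Delta+\xi$, where $\bbE\Delta=0$, $\bbE\Delta^2\le1/(4N)$, $\xi\ge0$, and
\[\bbE\xi\le\frac L{am}+\frac{a}{2(1-a)^2}\Big(\frac1{2\sqrt K}+\sqrt d\Big)^2+2e^{ma^2/2}\Big(a+\frac1{\sqrt m}\Big)\sqrt d.\]
In particular, fix $K$ and $\alpha$, and take $a=\sqrt{8KL/m}$. If $d\to0$ as $N\to\infty$, at any rate, then
\[\bbE\xi\le(1+o(1))\sqrt{\frac{L}{2N}}.\]
\end{Theorem}

For comparison, Hoeffding's bound on $N$ fresh test points equals the risk, plus a centered term of variance at most $1/(4N)$, plus $\sqrt{L/(2N)}$. The condition $d\to0$ holds whenever the fitted classifier converges in probability in $L^1(P_X)$, whether or not its limit is accurate. It is needed only for the width of the bound.

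\section{Discussion}\label{sec:discussion}
We have determined how much $K$-fold CV can certify when its fits agree and nothing is assumed about the algorithm. At a fixed positive error rate, the gain over a single fold is at most logarithmic in $K$, because an algorithm can overfit by a small amount and still return the same classifier on every fold. This limitation comes from fixing the holdout sets in advance. One further holdout set, chosen after seeing the CV losses, recovers the whole sample once $m$ is of order at least $\sqrt N$.

The results have some limits. The numerical constants are not optimized, so the theorems describe orders of magnitude and do not rank the methods at, say, $K=10$. In Theorem~\ref{thm:small}, the dependence on $\alpha$ is shown to be sharp only for $r=0$ and $K\ge2/\alpha$. In Theorem~\ref{thm:adaptive}, the two terms of order $1/m$ differ by a factor of $r$. Finally, our optimality statements concern the case of identical fits, and Theorem~\ref{thm:stable} is only an upper bound. It would be useful to find the optimal margin as a function of $d$ when $K$ grows.

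\appendix

\section{Proofs: hardness results}

\subsection{Key lemma: identical fits that overfit}
Fix $\tau$ with $r<\tau\le1/2$. For $S\subseteq[N]$, let $\nu_S$ be the product distribution on $\{0,1\}^N$ whose coordinates are Bernoulli$(\tau)$ in $S$ and Bernoulli$(r)$ outside $S$. For a nonempty list $\cS$ of sets of size at most $m$, and for $z\in\{0,1\}^N$ with $\nu_\emptyset(z)>0$, define
\[\Lambda_1(\cS)=\sum_{z'\in\{0,1\}^N}\max_{S\in\cS}\nu_S(z'),\qquad\Lambda_2(\cS,z)=\max_{S\in\cS}\frac{\nu_\emptyset(z)}{\nu_S(z)},\qquad\Lambda(\cS,z)=\Lambda_1(\cS)\Lambda_2(\cS,z).\]
The denominators are positive because $0<\tau<1$. Since $r/\tau\le1$ and $1-\tau\ge1/2$, we always have
\begin{equation}\label{eq:crude}
\Lambda_2(\cS,z)\le\Big(\frac{1-r}{1-\tau}\Big)^m\le e^{2m(\tau-r)}.
\end{equation}

\begin{Lemma}\label{lem:key}
Consider a valid certificate, and numbers $\Lambda_0>0$, $\gamma\ge0$ with $\alpha\Lambda_0+\gamma<1/2$. Suppose that one of the following holds.
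\begin{enumerate}
\item[(i)] The certificate is nonadaptive, and $\bbP_{z\sim\nu_\emptyset}(\Lambda(\cS,z)>\Lambda_0)\le\gamma$ for every list $\cS$ it can use.
\item[(ii)] $\Lambda(\cS,z)\le\Lambda_0$ for every list $\cS$ it can use and every $z$ with $\nu_\emptyset(z)>0$.
\end{enumerate}
Then its margin at $r$ is at least $\tau-r$.
\end{Lemma}

The proof uses two known devices. The first is a random labeling of a large finite set, as in no-free-lunch arguments \citep[Chapter~7]{devroye1996}. The second is the coupling of several distributions by shared exponential clocks \citep{li2021,lorberbom2021,anari2024}. Correlated sampling of this kind has also been used to make algorithms replicable \citep{bun2023}.

\begin{proof}
Suppose that the margin is smaller than $\tau-r$. Then there is $u<\tau$ such that $\bbP(\hU\le u)\ge1/2$ in every test case of risk $r$.

\paragraph{Step 1: constructing two experiments.}
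Take $M>N$, and identify $M$ distinct points of $\cX$ with $[M]$. In both experiments $P_X$ is uniform on $[M]$ and all fitted classifiers vanish outside $[M]$, so we view them as elements of $\{0,1\}^M$. We write $\oplus$ for addition modulo 2.

In Experiment 0, draw $f$ uniformly from $\{0,1\}^M$. The algorithm always returns $f$, and the label $Y$ is $f(X)$ flipped independently with probability $r$. This is a mixture of test cases of risk $r$, so
\begin{equation}\label{eq:exp0}
\bbP_0(\hU\le u)\ge1/2.
\end{equation}

In Experiment 1, draw $y^*$ uniformly from $\{0,1\}^M$, and independently draw i.i.d.\ standard exponential variables $T_v$, $v\in\{0,1\}^M$. The distribution $P'$ has $Y=y^*(X)$. For $I\subseteq[M]$, let $\omega_I$ be the product distribution on $\{0,1\}^M$ whose coordinates are Bernoulli$(r)$ in $I$ and Bernoulli$(\tau)$ outside $I$. Define
\[\cA'(\cD)=y^*\oplus\operatorname*{arg\,max}_{v\in\{0,1\}^M}\frac{\omega_{I(\cD)}(v)}{T_v},\]
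where $I(\cD)$ is the set of points of $[M]$ that occur as features in $\cD$, and ties are broken in a fixed order. Given $y^*$ and $(T_v)$, the pair $(\cA',P')$ is a fixed algorithm and a fixed distribution. Validity therefore gives
\begin{equation}\label{eq:exp1}
\bbP_1\big(R_{P'}(\hg)>\hU\big)\le\alpha.
\end{equation}

\paragraph{Step 2: comparing what the certificate sees.}
The seed $\zeta$ and the features have the same joint law in both experiments. Condition on them, and suppose that the features $x_1,\dots,x_N$ are distinct. Let $O=[M]\setminus\{x_1,\dots,x_N\}$, and let $\beta$ be the product Bernoulli$(\tau)$ distribution on $\{0,1\}^O$.

Fix $f\in\{0,1\}^M$ and $z\in\{0,1\}^N$ with $\nu_\emptyset(z)>0$. Run the certificate on the data $((x_i,f(x_i)\oplus z_i))_{i\in[N]}$, answering every call with $f$. This determines a list $\cS$ and an output $(g,U)$. In Experiment 0, the classifier is $f$ and the vector of label flips is $z$ with probability $2^{-M}\nu_\emptyset(z)$, and then this is the run that occurs.

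For $b\in\{0,1\}^O$, let $v=(z,b)\in\{0,1\}^M$ be the vector equal to $z_i$ at $x_i$ and to $b$ on $O$. In Experiment 1, let $\mathcal E(f,z,b)$ be the event that $y^*=f\oplus v$ and that $v$ is the maximizer defining $\cA'(\cD_{\setminus S})$ for every $S\in\cS$. On this event the labels are $f(x_i)\oplus z_i$. By induction on the rounds, the certificate makes exactly the calls in $\cS$, receives $f$ each time, and returns $(g,U)$. The events $\mathcal E(f,z,b)$ are disjoint, since $f$ is the answer to the first call and $(z,b)=y^*\oplus f$.

Let $I_S=\{x_i:i\notin S\}$ and $c_{v'}=\max_{S\in\cS}\omega_{I_S}(v')/\omega_{I_S}(v)$, so that $c_v=1$. Up to a null set, $v$ is the maximizer for all $S\in\cS$ exactly when $T_{v'}>c_{v'}T_v$ for all $v'\ne v$. This has probability
\[\int_0^\infty e^{-s}\prod_{v'\ne v}e^{-c_{v'}s}\,ds=\Big(\sum_{v'}c_{v'}\Big)^{-1}.\]
Since $\omega_{I_S}(z',b')=\nu_S(z')\beta(b')$, summing over $b'$ gives
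\[\sum_{v'}c_{v'}=\frac1{\beta(b)}\sum_{z'}\max_{S\in\cS}\frac{\nu_S(z')}{\nu_S(z)}\le\frac{\Lambda(\cS,z)}{\beta(b)\,\nu_\emptyset(z)}.\]
As $y^*$ is independent of $(T_v)$, we conclude that
\begin{equation}\label{eq:compare}
\bbP_1\big(\mathcal E(f,z,b)\mid\zeta,x_1,\dots,x_N\big)\ge\frac{2^{-M}\nu_\emptyset(z)}{\Lambda(\cS,z)}\,\beta(b).
\end{equation}

\paragraph{Step 3: verifying the risk.}
On $\mathcal E(f,z,b)$ we have
\[R_{P'}(g)\ge\frac1M\sum_{x\in O}\big|g(x)-(f(x)\oplus b_x)\big|.\]
The classifier $g$ does not depend on $b$. Under $b\sim\beta$ the summands are therefore independent, with values in $[0,1]$ and means at least $\min\{\tau,1-\tau\}=\tau$. The right side has mean at least $(1-N/M)\tau$ and variance at most $1/M$. By Chebyshev's inequality, it exceeds $u$ on a set of vectors $b$ of $\beta$-measure at least $1-\epsilon_M$. Here $\epsilon_M$ depends only on $M,N,\tau,u$ and tends to zero as $M\to\infty$.

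\paragraph{Step 4: combining the bounds.}
If $U\le u$ and $b$ lies in the set from Step 3, the certificate fails on $\mathcal E(f,z,b)$. Sum~\eqref{eq:compare} over all such triples, and average over $\zeta$ and the features. With~\eqref{eq:exp1}, this gives
\[\alpha\ge(1-\epsilon_M)\,\bbE_0\bigg[\frac{\mathbf 1\{\hU\le u,\ X_1,\dots,X_N\text{ distinct}\}}{\Lambda(\cS,z)}\bigg].\]
We have $\bbP_0(\Lambda(\cS,z)>\Lambda_0)\le\gamma$. This is immediate in case (ii), and in case (i) it holds because $z\sim\nu_\emptyset$ is independent of $\cS$. The features are distinct with probability at least $1-N^2/M$. Hence, by~\eqref{eq:exp0},
\[\alpha\Lambda_0\ge(1-\epsilon_M)\big(1/2-\gamma-N^2/M\big).\]
Letting $M\to\infty$ contradicts $\alpha\Lambda_0+\gamma<1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $\kappa_Q=\log(Q/\alpha)\ge L$, and set
\[\eta=\sqrt{\frac{\kappa_Q}{mr}}\le1,\qquad h=\frac{L\eta}{16\kappa_Q}\le\frac1{16},\qquad\tau=r(1+h).\]
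Then $\tau\le1/2$, and $\tau-r$ is the claimed bound. With $C_S=\sum_{i\in S}(z_i-r)$, we have
\[\frac{\nu_S(z)}{\nu_\emptyset(z)}=\exp\big(\theta C_S-|S|\,\mathrm{kl}(r\|\tau)\big),\qquad\theta=\log\frac{\tau(1-r)}{r(1-\tau)},\]
where $\mathrm{kl}$ is the binary relative entropy. Here $0<\theta\le h+2rh\le3h/2$, and so
\[\frac\theta\eta\le\frac{3L}{32\kappa_Q}\le1,\qquad 0\le m\,\mathrm{kl}(r\|\tau)\le\frac{m(\tau-r)^2}{\tau(1-\tau)}\le2mrh^2=\frac{L^2}{128\kappa_Q}\le\frac L{128}.\]
Let $z\sim\nu_\emptyset$. Since $e^s-1-s\le s^2$ for $|s|\le1$, every $S$ with $|S|\le m$ satisfies
\[\bbE e^{\pm\eta C_S}\le e^{mr\eta^2}=e^{\kappa_Q}.\]
Fix a list $\cS$ of $Q$ such sets. By Jensen's inequality,
\[\Lambda_1(\cS)\le\bbE\max_{S\in\cS}e^{\theta C_S}\le\Big(\sum_{S\in\cS}\bbE e^{\eta C_S}\Big)^{\theta/\eta}\le e^{2\kappa_Q\theta/\eta}\le e^{3L/16}.\]
By Markov's inequality and a union bound, with probability at least $1-\alpha$ we have $\max_{S\in\cS}e^{-\eta C_S}\le Qe^{\kappa_Q}/\alpha=e^{2\kappa_Q}$. On this event $\Lambda_2(\cS,z)\le e^{3L/16+L/128}$, and hence $\Lambda(\cS,z)\le e^{L/2}$. Now apply Lemma~\ref{lem:key}(i) with $\Lambda_0=\alpha^{-1/2}$ and $\gamma=\alpha$, for which $\alpha\Lambda_0+\gamma\le5/16$. \qed

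\subsection{Proof of the lower bounds in Theorem~\ref{thm:small}}
Here $\cS=(F_1,\dots,F_K)$. We apply Lemma~\ref{lem:key}(ii) twice, with $\gamma=0$.

First take $\tau=r+w$, where $w=\min\{\frac1{4m},\frac1{6\alpha N}\}$, so that $\tau\le1/2$. Since $\max_k\nu_{F_k}\le\nu_\emptyset+\sum_k(\nu_{F_k}-\nu_\emptyset)_+$ pointwise,
\[\Lambda_1\le1+\sum_{k=1}^Kd_{\mathrm{TV}}(\nu_{F_k},\nu_\emptyset)\le1+Nw.\]
By~\eqref{eq:crude}, $\Lambda_2\le e^{1/2}<2$. Thus $\alpha\Lambda\le2(\alpha+1/6)<1/2$, and $\Wcv(r)\ge w$. We always have $w\ge1/(2N)$, and $w=1/(6\alpha N)$ when $K\ge2/\alpha$.

Next suppose $r>0$. Let $\mu=mr<\kappa$ and $\eta=\log(e\kappa/\mu)$. Then $1\le\eta\le\kappa/\mu$, so $t\ge\min\{m,\kappa/\eta\}\ge\mu$. Take $h=1/(6t)$ and $\tau=r(1+h)$. With $z\sim\nu_\emptyset$ and $Z_k=\sum_{i\in F_k}z_i$, we have $\nu_{F_k}(z)/\nu_\emptyset(z)\le e^{hZ_k}$. This gives $\Lambda_1\le e^{hm}$. By Jensen's inequality, it also gives
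\[\Lambda_1\le\big(K\,\bbE e^{\eta Z_1}\big)^{h/\eta}\le\big(Ke^{\mu e^\eta}\big)^{h/\eta}\le e^{(1+e)\kappa h/\eta}.\]
Therefore $\Lambda_1\le e^{4ht}$. By~\eqref{eq:crude}, $\Lambda_2\le e^{2\mu h}\le e^{2ht}$. Thus $\alpha\Lambda\le\alpha e<1/2$, and $\Wcv(r)\ge rh=r/(6t)$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:adaptive}}
Take $h=L/(3m)\le1$ and $\tau=r(1+h)$. Every $S$ with $|S|\le m$ has $\nu_S\le(1+h)^m\nu_\emptyset$ pointwise, so $\Lambda_1\le e^{mh}$ for every list. By~\eqref{eq:crude}, $\Lambda_2\le e^{mh/2}$. Thus $\alpha\Lambda\le\sqrt\alpha<1/2$, and Lemma~\ref{lem:key}(ii) gives $\Wall(r)\ge rL/(3m)$.

The other term is the classical two-point bound. Let $\tau=r+\frac12\sqrt{rL/N}$, which is at most $1/2$ because $mr\ge L$. Fix $P_X$ and an algorithm that always returns some $f$. Let $P_p$ be the distribution in which $Y$ is $f(X)$ flipped with probability $p$. Under $P_\tau$ every classifier has risk at least $\tau$, so validity gives $\bbP_{P_\tau}(\hU<\tau)\le\alpha$. By the Cauchy--Schwarz inequality,
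\[\bbP_{P_r}(\hU<\tau)^2\le\alpha\Big(1+\frac{(\tau-r)^2}{\tau(1-\tau)}\Big)^N\le\alpha\Big(1+\frac L{2N}\Big)^N<\sqrt\alpha\le\frac14.\]
Hence the margin is at least $\tau-r$. \qed

\section{Proofs: validity and upper bounds}

\subsection{Proof of Lemma~\ref{lem:weight}}
For a fixed set $S$ of size $m$, the count $V_S$ is Binomial$(m,R_P(\hf_S))$ given $\cD_{\setminus S}$. Therefore
\[E_S=\frac{(1-a)^{V_S}}{(1-aR_P(\hf_S))^m}\]
has mean one. For $S\sim\hpi$, it follows that
\[\bbE\Big[\frac{\pi_0(S)}{\hpi(S)}E_S\Big]\le\sum_{S'}\pi_0(S')\,\bbE E_{S'}=1.\]
The event $R_P(\hf_S)>\hU$ is the event $E_S\,\pi_0(S)/\hpi(S)>1/\alpha$. Markov's inequality bounds its probability by $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:softmin}}
Validity follows from Lemma~\ref{lem:weight}, with $\pi_0$ uniform on the folds and $\hpi(F_k)\propto(1-a)^{V_k}$.

In a test case of risk $r$, the $V_k$ are i.i.d.\ Binomial$(m,r)$. Our choice of $a$ (equal to $1/4$ if $r=0$) satisfies $a\le1/4$ and $a^2mr\le\kappa/16$. Let $H=\frac1K\sum_k(1-a)^{V_k}$, which has mean $(1-ar)^m$. We claim that
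\begin{equation}\label{eq:H}
\bbP\big(H\ge\alpha(1-ar)^m\big)\ge1/2.
\end{equation}

Suppose first that $K\ge1/\alpha$. Then $K\ge16$ and $\kappa\le2\log K$. Since $(1-ar)^2\ge1-r$,
\[\frac{\mathrm{Var}(H)}{(\bbE H)^2}\le\frac1K\Big(1+\frac{a^2r(1-r)}{(1-ar)^2}\Big)^m\le\frac{e^{a^2mr}}K\le K^{-7/8}\le\frac18.\]
Chebyshev's inequality gives $\bbP(H<\bbE H/2)\le1/2$, which implies~\eqref{eq:H}.

Suppose instead that $K<1/\alpha$. Then $a^2mr\le L/8$. The average $\bar V$ of the $V_k$ has variance at most $mr/2$, so $\bar V\le mr+\sqrt{mr}$ with probability at least $1/2$. By Jensen's inequality $H\ge(1-a)^{\bar V}$. Using $\log(1-a)\ge-a-a^2$ and $(1-ar)^m\le e^{-amr}$, on this event we get
\[\log\frac H{(1-ar)^m}\ge-a^2mr-(a+a^2)\sqrt{mr}\ge-\frac L8-\frac54\sqrt{\frac L8}\ge-L.\]
This again gives~\eqref{eq:H}.

On the event in~\eqref{eq:H},
\[\hU\le\frac1a\big[1-\alpha^{2/m}(1-ar)\big]\le r+\frac{2L}{am}=r+8L\max\Big\{\sqrt{\frac r{m\kappa}},\frac1m\Big\}.\]
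If $mr\ge\kappa$, the first term attains the maximum, and the lower bound is Theorem~\ref{thm:lower} with $Q=K$. \qed

\subsection{Proof of validity and the upper bounds in Theorem~\ref{thm:small}}

\paragraph{Step 1: validity.}
Add an independent fold, numbered $K+1$, of $m$ points from $P$. For distinct $j,k\in[K+1]$, let $\hf_{\{j,k\}}$ be the classifier fitted on the other $K-1$ folds, taken in increasing order. Let $V_{jk}$ be its number of errors on fold $j$. Define
\[B_j=\mathbf 1\{V_{jk}\ge c\text{ for all }k\ne j\},\qquad J_j=\#\{k\ne j:V_{kj}\ge c\}.\]
If $B_k=1$ and $k\ne j$, then $V_{kj}\ge c$. Thus $1+J_j\ge\sum_kB_k$ for every $j$, and consequently
\[\sum_{j=1}^{K+1}\frac{B_j}{1+J_j}\le1.\]
Each pair $(B_j,J_j)$ is the same function of fold $j$ and of the other $K$ folds in increasing order. The summands therefore have the same distribution. Since $J_{K+1}=J$, we get $\bbE[B_{K+1}/(1+J)]\le1/(K+1)$.

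Let $p^*$ be the probability, given $\cD_N$, that $\hf_1,\dots,\hf_K$ all misclassify a new point. If fold $K+1$ contains at least $c$ such points, then $B_{K+1}=1$. Hence $\bbE[B_{K+1}\mid\cD_N]\ge G_{p^*}(c)$, and
\[\bbE\Big[\frac{(K+1)\,G_{p^*}(c)}{1+J}\Big]\le1.\]
By Markov's inequality, with probability at least $1-\alpha$ the number $p^*$ belongs to the set in~\eqref{eq:unanimous}. Validity follows because $R_P(\hf_1)\le p^*+\widehat d$.

\paragraph{Step 2: bounding the margin.}
Let $\mu=mr<\kappa$. Theorem~\ref{thm:softmin} gives
\begin{equation}\label{eq:fallback}
\Wcv(r)\le8L/m.
\end{equation}
In a test case, $\widehat d=0$, and Markov's inequality gives $J\le2KG_r(c)$ with probability at least $1/2$. On this event the output of~\eqref{eq:unanimous} satisfies
\begin{equation}\label{eq:G}
G_{\hU}(c)\le\frac{1+2KG_r(c)}{\alpha K}.
\end{equation}
We distinguish three cases.

\emph{Case 1: $t\le24\mu$.} Then $1/m\le24r/t$, and~\eqref{eq:fallback} suffices.

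\emph{Case 2: $t\le36L$.} Take $c=1$ and let $\delta=(1+2K\mu)/(\alpha K)$. Since $G_r(1)\le\mu$, inequality~\eqref{eq:G} gives $1-e^{-m\hU}\le\delta$. If $\delta\le1/2$, then $\hU\le2\delta/m$. If $\delta>1/2$, then~\eqref{eq:fallback} gives $\Wcv(r)\le16L\delta/m$. In either event,
\[\Wcv(r)\le\frac{16L\delta}m=\frac{16L}\alpha\Big(\frac1N+2r\Big)\le\frac{16L}{\alpha}\Big(\frac1N+\frac{72Lr}t\Big).\]
If $r=0$ and $K\ge2/\alpha$, then $\delta\le1/2$, and so $\Wcv(0)\le2\delta/m=2/(\alpha N)$.

\emph{Case 3: $t>\max\{24\mu,36L\}$.} Here $r>0$ and $t=\min\{m,\kappa/\eta\}\le\kappa$, where $\eta=\log(e\kappa/\mu)$. Take $c=\lfloor t/2\rfloor\ge t/3$. Among $m$ trials, form $c$ disjoint groups of size $\lfloor m/c\rfloor\ge m/(2c)$. Requiring a success in each group gives
\[G_r(c)\ge\big(1-e^{-\mu/(2c)}\big)^c\ge\Big(\frac\mu{4c}\Big)^c\ge e^{-c\eta}\ge e^{-\kappa}=\frac\alpha K,\]
where we used $\mu\le2c$, then $4c\le2\kappa$, and then $c\eta\le\kappa$. Thus~\eqref{eq:G} implies $G_{\hU}(c)\le2\alpha^{-2}G_r(c)$.

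Let $h=36L/t<1$ and $\tau=r(1+h)\le1/2$. At every outcome of at least $c$, the likelihood ratio of Binomial$(m,\tau)$ to Binomial$(m,r)$ is at least
\[(1+h)^c\Big(\frac{1-\tau}{1-r}\Big)^m\ge e^{ch/2-2\mu h}\ge e^{th/12}=\alpha^{-3}.\]
So $G_\tau(c)\ge\alpha^{-3}G_r(c)>G_{\hU}(c)$. As $G_p(c)$ increases with $p$, we get $\hU<\tau$, and therefore $\Wcv(r)\le36Lr/t$. \qed

\subsection{Proof of validity and the upper bound in Theorem~\ref{thm:adaptive}}
Let $\pi_0$ be uniform on the $K^m$ sets that contain one index from each row. Since $(1-a)^{s_i}=1-as_i$, the law $\hpi$ of $S$ given the data satisfies
\begin{equation}\label{eq:ratio}
\frac{\hpi(S)}{\pi_0(S)}=\frac{\prod_{i\in S}(1-a)^{s_i}}{\prod_{j=1}^m(1-a\bar s_j)}.
\end{equation}
Substituting this into Lemma~\ref{lem:weight} gives~\eqref{eq:tilted}, which proves validity.

Next we derive a deterministic bound on $\hU$. The row means average to $\hr$. Let $\hs^2=\frac1m\sum_j(\bar s_j-\hr)^2$. On $[0,1]$, the second derivative of $s\mapsto\log(1-as)$ is at least $-a^2/(1-a)^2$, so
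\[\frac1m\sum_{j=1}^m\log(1-a\bar s_j)\ge\log(1-a\hr)-\frac{a^2\hs^2}{2(1-a)^2}.\]
Let $\lambda=-\log(1-a)$ and $\Gamma=\lambda D+\frac Lm+\frac{a^2\hs^2}{2(1-a)^2}$. Then
\[\hU\le\frac1a\big[1-(1-a\hr)e^{-\Gamma}\big]\le\hr+\frac{(1-a\hr)\Gamma}a.\]
For $a\le1/2$ we have $a\le\lambda\le a+a^2$, so $(1-a\hr)\lambda/a$ lies in $[1-a,1+a]$. Hence
\begin{equation}\label{eq:det}
\hU\le\hr+D+a|D|+\frac L{am}+\frac{a\hs^2}{2(1-a)^2}.
\end{equation}

In a test case, $D=0$ and the $s_i$ are i.i.d.\ Bernoulli$(r)$. Thus $\mathrm{Var}(\hr)\le r/N$ and $\bbE\hs^2\le r/K$. By Chebyshev's and Markov's inequalities, with probability at least $1/2$ both $\hr\le r+2\sqrt{r/N}$ and $\hs^2\le4r/K$. On this event, for the stated value of $a$,
\[\hU-r\le2\sqrt{\frac rN}+\frac L{am}+\frac{8ar}K\le2\sqrt{\frac rN}+\frac{2L}m+2\sqrt{\frac{8rL}N}\le7\sqrt{\frac{rL}N}+\frac{2L}m.\]
The last step uses $L\ge\log16$. \qed

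\subsection{Proof of Theorem~\ref{thm:stable}}
By averaging over $\hf'$, there is a fixed classifier $f_*$ with $\bbP(\hf(X)\ne f_*(X))\le d$. Write
\[\ell_i^*=\mathbf 1\{f_*(X_i)\ne Y_i\},\qquad\ell^S_i=\mathbf 1\{\hf_S(X_i)\ne Y_i\},\qquad\delta_i=s_i-\ell_i^*.\]
For each fixed $S$ of size $m$ and each $i\in S$, we have $\bbE(\ell_i^S-\ell_i^*)^2\le d$. Taking $S$ to be a fold gives $\bbE\delta_i^2\le d$ for all $i$.

\paragraph{Step 1: a decomposition.}
We have $\hr+D-R_P(\hf_S)=\Delta+\xi_1+\xi_2$, where
\begin{gather*}
\Delta=\frac1N\sum_{i=1}^N\ell_i^*-R_P(f_*),\qquad
\xi_1=\frac1m\sum_{i\in S}(\ell_i^S-\ell_i^*)-\big(R_P(\hf_S)-R_P(f_*)\big),\\
\xi_2=\frac1N\sum_{i=1}^N\delta_i-\frac1m\sum_{i\in S}\delta_i.
\end{gather*}
Clearly $\bbE\Delta=0$ and $\bbE\Delta^2\le1/(4N)$. By~\eqref{eq:det}, $\hU\le R_P(\hf_S)+\Delta+\xi$ with
\[\xi=\frac L{am}+\frac{a\hs^2}{2(1-a)^2}+|\xi_1|+|\xi_2|+a|D|.\]

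\paragraph{Step 2: the variance term.}
The empirical variance of the row means of $(\ell_i^*)$ has expectation at most $1/(4K)$. That of the row means of $(\delta_i)$ has expectation at most $d$. Since $s_i=\ell_i^*+\delta_i$, the triangle inequality in $L^2$ gives $\bbE\hs^2\le(\frac1{2\sqrt K}+\sqrt d)^2$.

\paragraph{Step 3: the remaining terms.}
Let $\bbE_{\pi_0}$ denote expectation when $S\sim\pi_0$ is drawn independently of the data. Given $S$ and $\cD_{\setminus S}$, the variable $\xi_1$ is a centered average of $m$ i.i.d.\ terms, so $\bbE_{\pi_0}\xi_1^2\le d/m$. Given the data, $-\xi_2$ is a centered average of $m$ independent terms, one drawn uniformly from each row, so $\bbE_{\pi_0}\xi_2^2\le d/m$. Also $D^2\le\frac1m\sum_{i\in S}|\ell_i^S-s_i|$, so $\bbE_{\pi_0}D^2\le2d$. By~\eqref{eq:ratio} and independence across rows,
\[\bbE_{\pi_0}\Big[\Big(\frac{\hpi(S)}{\pi_0(S)}\Big)^2\Big]=\bbE\prod_{j=1}^m\Big(1+\frac{a^2\bar s_j(1-\bar s_j)}{(1-a\bar s_j)^2}\Big)\le e^{ma^2},\]
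where we used $a\le1/2$. Changing measure and applying the Cauchy--Schwarz inequality,
\[\bbE\big[|\xi_1|+|\xi_2|+a|D|\big]\le e^{ma^2/2}\Big(2\sqrt{d/m}+a\sqrt{2d}\Big).\]
Together with Step 2, this proves the bound on $\bbE\xi$.

Finally, take $a=\sqrt{8KL/m}$ with $K$ and $\alpha$ fixed, so that $a\le1/2$ for large $m$, and let $d\to0$. The first term of the bound equals $\sqrt{L/(8N)}$. The second is $(1+o(1))\sqrt{L/(8N)}$. The third is $o(N^{-1/2})$, because $ma^2=8KL$ is constant. Their sum is $(1+o(1))\sqrt{L/(2N)}$. \qed

\end{document}
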